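\documentclass[11pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{enumitem}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\bw}{{\textstyle\bigwedge}}
\newcommand{\seq}{\subseteq}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\title{Betti Numbers of Curves and Obstructions to Scroll Syzygies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of Kemeny's theorem that the extremal Betti number of a canonical curve with bpf-linear growth counts its minimal pencils. A residue computation shows that, in odd genus, the obstruction to deforming scroll syzygies is a perfect pairing. Together with the theorem of Hirschowitz--Ramanan and Voisin, this determines the sheaf of syzygies near a suitable nodal curve. The pencils are only required to be of type I.
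\end{abstract}
\maketitle
\setcounter{section}{-1}

\section{Introduction}
Let $C$ be a smooth complex curve of genus $g$. The linear strand of the minimal free resolution of its canonical ring is made up of the Koszul groups $K_{p,1}(C,\omega_C)$, and we set
$$b_{p,1}(C,\omega_C):=\dim K_{p,1}(C,\omega_C).$$
Suppose $C$ has gonality $k \leq \frac{g+1}{2}$. Building on work of Voisin \cite{V1}, \cite{V2} and Hirschowitz--Ramanan \cite{HR}, Aprodu \cite{A2} showed that the strand ends at $p=g-k$ as long as $C$ does not carry too many pencils. \smallskip

Each minimal pencil $A \in W^1_k(C)$ sweeps out a scroll $X_A \seq \PP^{g-1}$ containing the canonical curve, and $K_{g-k,1}(X_A,\OO(1))$ has dimension $g-k$, \cite{S1}. Computations of Schreyer \cite{S2} indicate that these scrolls usually account for all of $K_{g-k,1}(C,\omega_C)$. Farkas and Kemeny \cite{FK} studied the case of a single pencil, and introduced the \emph{bpf-linear growth} condition
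\begin{align*}
\dim G^1_{k+l}(C) &\leq l \quad \text{for } 0 \leq l \leq g+1-2k,\\
\dim G^{1,\mathrm{bpf}}_{k+l}(C) &< l \quad \text{for } 0 < l \leq g+1-2k,
\end{align*}
where $G^{1,\mathrm{bpf}}$ denotes the locus of base point free pencils. A minimal pencil $A$ is of \emph{type I} if $h^0(A^{2})=3$. We prove the following.

\begin{thm}\label{main}
Let $C$ be a smooth curve of genus $g$ and gonality $k \leq \lfloor \frac{g+1}{2} \rfloor$ with bpf-linear growth. Suppose that its minimal pencils $A_1, \ldots, A_m$ are all of type I. Then
$$b_{g-k,1}(C,\omega_C)=m(g-k),$$
and the restriction map $\bigoplus_{i=1}^m K_{g-k,1}(X_{A_i},\OO(1)) \to K_{g-k,1}(C,\omega_C)$ is an isomorphism.
\end{thm}

This contains the main theorem of Kemeny's paper \cite[Thm.\ 0.1]{K}. There the pencils are assumed to be of type I and, in addition, to have ordinary ramification and to be infinitesimally and geometrically in general position. We need none of these three further assumptions.

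\subsection{Method of Proof}
Set $n=g+1-2k$ and $d=g+1-k$. As in \cite{V1}, \cite{A2}, \cite{FK} and \cite{K}, we glue $n$ general pairs of points of $C$. This gives a nodal curve $D$ of odd genus $2d-1$, with $K_{d-1,1}(C,\omega_C) \seq K_{d-1,1}(D,\omega_D)$.

From here, the argument of \cite{K} works with degeneracy loci on spaces of stable maps to $(\PP^1)^m$, and runs an induction on the nodes using the twisting constructions of \cite{FK}. We use no stable maps, no cycle classes and no induction. We stay on the deformation space $B$ of $D$, and compare the sheaf $\cK$ with fibres $K_{d-1,1}^{\vee}$ to the space $\pi: W \to B$ of degree $d$ pencils. Scroll syzygies give maps in both directions,
$$\pi_*\OO_W^{\oplus d-1} \xrightarrow{\ \Phi\ } \cK \xrightarrow{\ \Psi\ } \pi_*\OO_W^{\oplus d-1}.$$
A residue computation shows that $\Psi\Phi$ is invertible. It concerns one pencil at a time, which is why the relative position of the pencils plays no role. The theorem of Hirschowitz--Ramanan and Voisin then forces $\ker \Psi=0$. Lastly, a count of vanishing orders shows that the syzygies of $C$ see only the $m$ reduced points of $\pi^{-1}([D])$. This last step is necessary: for $n \geq 2$ the curve $D$ has more syzygies than $C$, contrary to an intermediate assertion of \cite{K}. See Remark \ref{rem}.

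\section{Preliminaries}\label{prelims}
If $k=2$ then $m=1$, and the linear strand of $C$ is that of the rational normal curve $X_{A_1}$, so Theorem \ref{main} is clear. We assume $k \geq 3$ from now on, so that $d=k+n \geq 3$. \smallskip

The smooth curves of genus $2d-1$ with a $g^1_d$ form an irreducible divisor in moduli, the \emph{Hurwitz divisor}, whose general member has exactly one $g^1_d$, \cite{HM}, \cite[Thm.\ 2.6]{AC}. Our one substantial input on syzygies is the following theorem, which also underlies \cite{FK} and \cite{K}.

\begin{thm}[Hirschowitz--Ramanan, Voisin]\label{HRV}
Consider curves of arithmetic genus $2d-1 \geq 5$.
\begin{enumerate}[label=(\alph*)]
\item $K_{d-1,1}(Y,\omega_Y)=0$ if $Y$ is smooth with no $g^1_d$, or if $Y$ is a general irreducible curve with one node.
\item $b_{d-1,1}(Y,\omega_Y)=d-1$ if $Y$ is general in the Hurwitz divisor.
\end{enumerate}
\end{thm}
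For smooth curves this is \cite[Thm.\ 1.1]{HR} and the discussion following it, whose hypothesis is proved in \cite{V2}. The nodal case comes from \cite{V2}, see \cite[proof of Prop.\ 7]{A2}. \smallskip

Let $Y$ be an integral nodal curve of arithmetic genus $2d-1$. Put
$$V=H^0(\omega_Y), \qquad M=\ker(V \otimes \OO_Y \to \omega_Y), \qquad G=\bw^{d-1}M \otimes \omega_Y,$$
and let $\partial$ be the Koszul differential, that is, contraction with $V \otimes \OO_Y \to \omega_Y$. Then $H^0(G)$ is the space of cycles in $\bw^{d-1}V \otimes V$, and
$$K_{d-1,1}(Y,\omega_Y)=H^0(G)/\partial \bw^d V.$$
A choice of generator of $\det V$ trivializes $\bw^{2d-2}M \otimes \omega_Y$, by means of $\partial$. The wedge product and Serre duality then give perfect pairings
$$(\ ,\ ): G \otimes G \to \omega_Y, \qquad \langle\ ,\ \rangle: H^1(G) \otimes H^0(G) \to \C.$$

Let $W^1_d(Y)$ be the scheme of rank one torsion free sheaves $F$ on $Y$ with $h^0(F) \geq 2$ and of degree $d$, meaning $\chi(F)=2-d$. Suppose $h^0(F)=2$. Choose bases $\sigma_0,\sigma_1$ of $U=H^0(F)$ and $\tau_1, \ldots, \tau_d$ of $H=\mathrm{Hom}(F,\omega_Y)$. For $\sigma, \sigma' \in U$ set
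$$\Gamma(\sigma,\sigma')=\sum_{j=1}^d (-1)^{j-1}\, \sigma\tau_1 \wedge \cdots \wedge \widehat{\sigma\tau_j} \wedge \cdots \wedge \sigma\tau_d \otimes \sigma'\tau_j \ \in \ \bw^{d-1}V \otimes V.$$
This is a cycle, thanks to the relations $(\sigma\tau_i)(\sigma'\tau_j)=(\sigma\tau_j)(\sigma'\tau_i)$, which are the equations of the scroll of $F$. Such cycles go back to Green--Lazarsfeld \cite[Appendix]{G}, see also \cite[\S 4]{HR} and \cite{FK}. Note that
$$\iota_{\sigma}:=\Gamma(\sigma,\sigma)=\partial(\sigma\tau_1 \wedge \cdots \wedge \sigma\tau_d)$$
is a boundary. We define the \emph{scroll syzygies} $\gamma_0, \ldots, \gamma_{d-2} \in H^0(G)$ of $F$ by
\begin{equation}\label{gamma}
\Gamma(\sigma_0+\lambda\sigma_1,\sigma_1)=\sum_{a=0}^{d-2} \lambda^a \gamma_a+\lambda^{d-1}\iota_{\sigma_1}.
\end{equation}

\section{The Obstruction Computation}
The bundle $G$ extends naturally over any first order deformation of $Y$. The obstruction to lifting its sections is a map $\delta: H^0(G) \to H^1(G)$.

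\begin{prop}\label{obstruction}
Suppose that $F$ as above is a line bundle and that the Petri map $U \otimes H \to V$ is surjective. Then $Y$ has a first order deformation for which the matrix $\big(\langle \delta\gamma_a,\gamma_b \rangle\big)_{0 \leq a,b \leq d-2}$ is invertible.
\end{prop}
\begin{proof}
The Petri map has a one dimensional kernel. It is spanned by $\sigma_0 \otimes \sigma_1\eta-\sigma_1 \otimes \sigma_0\eta$ for a nonzero rational section $\eta$ of $\omega_Y \otimes F^{-2}$. Let $\sigma,\sigma'$ be any basis of $U$, and let $[\sigma,\sigma']$ be its determinant with respect to $\sigma_0,\sigma_1$. The subspaces $\sigma H$ and $\sigma' H$ span $V$, and meet in the line spanned by $\phi=\sigma\sigma'\eta$. So $\iota_{\sigma}=\partial(\phi \wedge \beta)$ and $\iota_{\sigma'}=\partial(\phi \wedge \beta')$, where $\phi \wedge \beta \wedge \beta'$ generates $\det V$. Thus
$$\iota_{\sigma} \wedge \iota_{\sigma'}=\partial\big(\phi \wedge \beta \wedge \partial(\phi \wedge \beta')\big)=\partial(\phi \wedge \beta \wedge \beta') \otimes \phi,$$
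and $(\iota_{\sigma},\iota_{\sigma'})$ is a nonzero multiple of $\phi$. As a function of the basis, the multiplier is a unit on $\mathrm{GL}_2$, homogeneous of degree $d-1$ in $\sigma$. Hence there is a constant $c_0 \neq 0$ with
\begin{equation}\label{iota}
(\iota_{\sigma},\iota_{\sigma'})=c_0\,[\sigma,\sigma']^{d-1}\,\sigma\sigma'\eta.
\end{equation}

Let $z \in Y$ be a general point, with local coordinate $\zeta$. The rational quadratic differential $q=\eta\,(\sigma_0\,\mathrm{d}\sigma_1-\sigma_1\,\mathrm{d}\sigma_0)$ is regular and nonzero at $z$. We use the Schiffer variation at $z$, obtained by glueing the trivial deformations of $Y \setminus \{z\}$ and of a small disc about $z$ along $\zeta \mapsto \zeta+\epsilon/\zeta$.

Assume $\sigma(z) \neq 0$. Let $\Sigma$ be the divisor of $\sigma$, extended trivially over the deformation, and put $f=\sigma'/\sigma$. Consider
$$\gamma=\Gamma(\sigma,\sigma')=f\iota_{\sigma}, \qquad \gamma'=\Gamma(\sigma',\sigma)=f^{-1}\iota_{\sigma'}.$$
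Since $\gamma'$ vanishes on $\Sigma$, the number $\langle \delta\gamma,\gamma' \rangle$ depends only on the image of $\delta\gamma$ in $H^1(G(\Sigma))$. This image is the obstruction to lifting $\gamma$ as a section of $G(\Sigma)$. Now $\iota_{\sigma}$ lifts globally, because canonical forms do. Multiplying a lift by the constant extension of $f$, we lift $\gamma$ on each of the two charts. On the overlap these lifts differ by $\epsilon\,\zeta^{-1}\frac{\mathrm{d}f}{\mathrm{d}\zeta}\,\iota_{\sigma}$. From (\ref{iota}) and the identity $\sigma^2\eta\,\mathrm{d}f=[\sigma,\sigma']\,q$, we get
$$\langle \delta\gamma,\gamma' \rangle=\pm\,\mathrm{Res}_z\Big(\frac{1}{\zeta f}\frac{\mathrm{d}f}{\mathrm{d}\zeta}\,(\iota_{\sigma},\iota_{\sigma'})\Big)=c\,[\sigma,\sigma']^{d},$$
where $c=\pm c_0\,(q/\mathrm{d}\zeta^2)(z)$ is nonzero and independent of the basis.

The form $\langle \delta\,\cdot\,,\cdot\,\rangle$ vanishes when its first argument is a boundary, as boundaries lift. It also vanishes when its second argument is a boundary, because pairing with a section that lifts commutes with $\delta$, and sections of $\omega_Y$ are unobstructed. Take $\sigma=\sigma_0+\lambda\sigma_1$ and $\sigma'=\sigma_0+\mu\sigma_1$ with $\lambda, \mu$ general. Modulo boundaries, (\ref{gamma}) gives $\gamma \equiv (\mu-\lambda)\sum \lambda^a\gamma_a$ and $\gamma' \equiv (\lambda-\mu)\sum \mu^b\gamma_b$. Therefore
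$$\sum_{a,b} \langle \delta\gamma_a,\gamma_b \rangle\,\lambda^a\mu^b=-c\,(\mu-\lambda)^{d-2}.$$
So the matrix is antidiagonal, and its antidiagonal entries are nonzero multiples of binomial coefficients.
\end{proof}

\section{Geometry of pencils near the nodal curve}
\subsection{The Nodal Curve}
Let $C$ be as in Theorem \ref{main}. Each $A_i$ is base point free with $h^0(A_i)=2$. As it is of type I, Riemann--Roch gives $h^0(\omega_C \otimes A_i^{-2})=n+1$. Choose general points $x_1,y_1, \ldots, x_n,y_n \in C$. In particular, for each $i$, no pair $x_j,y_j$ lies in a divisor of $|A_i|$, and any set of at most $n+1$ of the $2n$ points imposes independent conditions on $H^0(\omega_C \otimes A_i^{-2})$. Let $\nu: C \to D$ identify $x_j$ with $y_j$ for all $j$. Then $D$ is stable and integral, of arithmetic genus $g+n=2d-1$.

The next lemma is Aprodu's dimension count \cite{A2}, as adapted in \cite{FK} and \cite{K}.
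\begin{lem}\label{fibre}
The points of $W^1_d(D)$ are the sheaves $F_i=\nu_*A_i$, for $1 \leq i \leq m$.
\end{lem}
\begin{proof}
The $F_i$ are distinct, of degree $k+n=d$, and have two sections. Conversely, let $F \in W^1_d(D)$ and let $F' \seq F$ be generated by two independent sections. Then $F'$ is the direct image of a line bundle on the partial normalization of $D$ at some $r$ nodes. The two sections give a base point free pencil on $C$ of degree $k+l=\deg F'-r$, where $0 \leq l \leq n-r$. Each of the other $n-r$ pairs lies in a fibre of this pencil. For a fixed pencil this is $n-r$ conditions on the points, so their generality forces
$$\dim G^{1,\mathrm{bpf}}_{k+l}(C) \geq n-r \geq l.$$
By bpf-linear growth, $l=0$ and $r=n$. So $F'=F_i$ for some $i$, and $F=F'$ by degree.
\end{proof}

\subsection{The Local Model}
Let $\rho: \cD \to (B,0)$ be the Kuranishi family of $D$. We work in the analytic topology and shrink $B$ freely. The base is smooth, the fibres are integral, and the family is versal at every point. Near the $j$th node it has the equation $xy=t_j$, where $t_1, \ldots, t_n$ are part of a coordinate system on $B$. The locus $\{t=0\}$ is the deformation space of the pointed curve $(C,x_1, \ldots, y_n)$.

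Let $\overline{J} \to B$ be the relative compactified Jacobian in degree $d$. It is proper over $B$ and carries a universal sheaf $\cF$, \cite{AK}. We recall its standard description near a sheaf $\nu_*A$, see \cite[Thm.\ A and \S 3]{CKV}. There are functions $u_1,v_1, \ldots, u_n,v_n$ such that $\overline{J}$ is smooth of relative dimension $g$ over the manifold
$$\{t_j=u_jv_j \text{ for all } j\} \seq B \times \C^{2n}.$$
Near the $j$th node, $\cF$ has generators $e_1,e_2$ and relations $xe_2=u_je_1$, $ye_1=v_je_2$. The locus $\{u=v=0\}$ is the relative Picard variety of the normalized family over $\{t=0\}$. \smallskip

Let $W \seq \overline{J}$ be the relative $W^1_d$, with projection $\pi: W \to B$. By Lemma \ref{fibre} and properness, we may assume that $\pi$ is finite and that $W$ is a disjoint union of small neighbourhoods $W_i$ of the points $F_i$. Near $F_i$, the cohomology of $\cF$ is computed, compatibly with base change, by a matrix
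$$\theta: U \otimes \OO_{\overline{J}} \to H^{\vee} \otimes \OO_{\overline{J}}, \qquad U=H^0(A_i), \quad H=H^0(\omega_C \otimes A_i^{-1}),$$
and $W_i$ is the zero scheme of $\theta$.

\begin{prop}\label{model}
Each $W_i$ is smooth of dimension $\dim B-1$. There are coordinates $(t,s,w)$ on $B$, with $s \in \C^{n+1}$, such that $(u,v,w)$ are coordinates on $W_i$ and $\pi$ is given by
$$t_j=u_jv_j, \qquad s=\ell(u,v)+(\text{terms of order} \geq 2), \qquad w=w.$$
Here $\ell: \C^{2n} \to \C^{n+1}$ is linear, and is injective on each coordinate subspace of dimension at most $n+1$.
\end{prop}
\begin{proof}
Write $A=A_i$. At $F_i$, the differential $\mathrm{d}\theta$ sends a tangent vector to the obstruction to lifting sections along it, viewed as a linear form on $U \otimes H$. By the base point free pencil trick, $\eta \mapsto \sigma_0 \otimes \sigma_1\eta-\sigma_1 \otimes \sigma_0\eta$ identifies $P=H^0(\omega_C \otimes A^{-2})$ with the kernel of the Petri map $U \otimes H \to H^0(\omega_C)$. The Petri map is surjective, since $2d-(n+1)=g$. We compute $\mathrm{d}\theta$ in three kinds of directions.

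On $T_A\mathrm{Pic}(C)$, it is dual to the Petri map. So it maps this space isomorphically onto $P^{\perp}$, and it remains to find the induced map to $P^{\vee}$ in the other directions.

On deformations of $(C,A)$, the induced map $H^1(T_C) \to P^{\vee}$ is dual, up to sign, to the Gaussian map $\eta \mapsto \eta\,(\sigma_0\,\mathrm{d}\sigma_1-\sigma_1\,\mathrm{d}\sigma_0)$, \cite[Ch.\ XXI]{ACG}. The Gaussian map is visibly injective. We thus have a surjection $T_0\{t=0\} \to P^{\vee} \simeq \C^{n+1}$, and we choose the coordinates $(t,s,w)$ so that it equals $-\mathrm{d}s$.

Lastly, trivialize $A$ near $x_j$ and $y_j$. Consider the sheaf on $D$ of those sections of $A(x_j)$ whose polar coefficient at $x_j$ is $\lambda$ times their value at $y_j$. For $\lambda=0$ it is $\nu_*A$. At the node it has generators $e_1=(1,0)$, $e_2=(\lambda/x,1)$, with $xe_2=\lambda e_1$ and $ye_1=0$. So the tangent vector of this family is $\partial/\partial u_j$, up to a nonzero scalar and modulo $T_A\mathrm{Pic}(C)$. The obstruction to lifting $\sigma$ is the class in $H^1(A)$ of the polar part $\sigma(y_j)/x$ at $x_j$. This is the linear form $\sigma \otimes \tau \mapsto \pm\sigma(y_j)\tau(x_j)$, whose restriction to $P$ is
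$$\eta \mapsto \pm\big(\sigma_0(y_j)\sigma_1(x_j)-\sigma_1(y_j)\sigma_0(x_j)\big)\,\eta(x_j).$$
As $|A|$ separates $x_j$ from $y_j$, this is a nonzero multiple of evaluation at $x_j$. Likewise, $\partial/\partial v_j$ gives a nonzero multiple of evaluation at $y_j$.

Modulo $P^{\perp}$ we therefore have $\mathrm{d}\theta=\ell(\mathrm{d}u,\mathrm{d}v)-\mathrm{d}s$, where $\ell$ has the stated property by our choice of points. By the implicit function theorem, $\theta=0$ expresses $s$ and the $g$ Picard coordinates as functions of $(u,v,w)$, with $s$ of the stated form.
\end{proof}

\begin{cor}\label{facts}
The map $\pi: W \to B$ has the following properties.
\begin{enumerate}[label=(\roman*)]
\item Outside a subset of codimension at least two in $W$, the map $\pi$ is an immersion and the points of $W$ are line bundles.
\item The map $\OO_B \to \pi_*\OO_W$ is surjective at a general point of each $\pi(W_i)$.
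\item For each $i$ there is a smooth curve $T \seq \{t=0\}$ through $0$ such that the local ring $(R,\fm)$ of $W_i \times_B T$ at $F_i$ satisfies $\fm^{n+1}=0$.
\end{enumerate}
\end{cor}
\begin{proof}
(i) The sheaves which are not line bundles lie in the loci $u_j=v_j=0$. Next, let $\pi_0: \C^{2n} \to \C^{2n+1}$ be the map $(u_1v_1, \ldots, u_nv_n,\ell(u,v))$. Each nonzero maximal minor of its Jacobian matrix is the initial form of the corresponding minor of $\partial(t,s)/\partial(u,v)$. Passing to tangent cones, it suffices to show that $\pi_0$ ramifies in dimension at most $2n-2$.

If $\pi_0$ ramifies at $(u,v)$, there is a nonzero $(u',v') \in \ker \ell$ with $u_jv'_j+v_ju'_j=0$ for all $j$. Suppose $u'_j=v'_j=0$ for exactly $r$ indices. Then $2(n-r)>n+1$, and $\ell$ is surjective on the remaining coordinates. So, up to scaling, $(u',v')$ moves in dimension at most $n-2r-2$. For fixed $(u',v')$, the point $(u,v)$ moves in dimension $n+r$. The total is at most $2n-2$.

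(ii) The divisor $\pi(W_i)$ is not contained in any $\{t_j=0\}$, so it is a branch of the Hurwitz divisor. Its general point thus has a single preimage in $W$, and $\pi$ is an immersion there by (i).

(iii) The cone $Z=\{u_1v_1=\cdots=u_nv_n=0\}$ is a union of $n$-dimensional coordinate subspaces of $\C^{2n}$. Choose a line $L \seq \C^{n+1}$ through the origin with $L \cap \ell(Z)=0$. Then $Z \cap \ell^{-1}(L)=0$. Put $T=\{t=w=0,\ s \in L\}$. The associated graded ring of $R$ is a quotient of $\C[u,v]/I$, where $I$ is generated by the $n$ quadrics $u_jv_j$ and $n$ linear forms defining $\ell^{-1}(L)$. These $2n$ forms vanish together only at the origin, so they are a regular sequence, and $\C[u,v]/I$ has Hilbert series $(1+z)^n$. Hence $\fm^{n+1}=\fm^{n+2}$, and Nakayama's lemma applies.
\end{proof}

\section{Proof of Theorem \ref{main}}
\subsection{The syzygies of the nodal curve}
Let $\cV=\rho_*\omega_{\rho}$, trivialize $\det \cV$, and let $\cG$ be the vector bundle on $\cD$ given by the construction of $G$ in families. Pairing with boundaries defines a surjection $R^1\rho_*\cG \to \bw^d\cV^{\vee}$. Let $\cK$ be its kernel. The surjection splits and $R^1\rho_*$ commutes with base change, so
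$$\cK \otimes \C(p)=K_{d-1,1}(\cD_p,\omega_{\cD_p})^{\vee} \quad \text{for all } p \in B.$$

Set $\cR=\pi_*\OO_W$. Since $\theta$ vanishes on $W$, the spaces $H^0(F)$ and $\mathrm{Hom}(F,\omega)=H^1(F)^{\vee}$ are the fibres of vector bundles on $W$. Choose frames for them. Formula (\ref{gamma}) then defines sections $\gamma_0, \ldots, \gamma_{d-2}$ of $\cG$ over $\cD \times_B W$, or equivalently sections of $\rho_*(\cG \otimes \rho^*\cR)$. Pairing with them gives
$$\Psi: \cK \to \cR^{\oplus d-1}, \qquad \kappa \mapsto \big(\langle \pi^*\kappa,\gamma_b \rangle\big)_b.$$

By duality for the finite map $\pi$, the sheaf $\mathcal{E}xt^1_{\OO_B}(\cR,\OO_B) \simeq \pi_*(\omega_W \otimes \pi^*\omega_B^{-1})$ is a free $\cR$-module of rank one. Fix an extension
\begin{equation}\label{ext}
0 \to \OO_B \to \mathcal{N} \to \cR \to 0
\end{equation}
whose class generates it. As $\cG$ is flat over $B$, we get a connecting map $\Delta: \rho_*(\cG \otimes \rho^*\cR) \to R^1\rho_*\cG$. Its image is torsion, and so lies in $\cK$. Define
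$$\Phi: \cR^{\oplus d-1} \to \cK, \qquad (r_a)_a \mapsto \Delta\Big(\sum_a r_a\gamma_a\Big).$$

\begin{thm}\label{structure}
The maps $\Phi$ and $\Psi$ are isomorphisms of $\OO_B$-modules.
\end{thm}
\begin{proof}
By Corollary \ref{facts}(ii), the $\OO_B$-linear map $\Psi\Phi$ is $\cR$-linear over a dense open subset of $\pi(W)$. Since $W$ is smooth, it is $\cR$-linear everywhere. So it is a square matrix of functions on $W$. We claim that this matrix is invertible. Its determinant vanishes in pure codimension one if at all, so it is enough to check this at a point $o=(Y,F)$ as in Corollary \ref{facts}(i).

Let $h$ be an equation for the image of the germ $(W,o)$ in $B$. Then $\OO_{W,o}=\OO_B/(h)$ is a direct factor of the stalk of $\cR$ at $\pi(o)$. Over this factor, after multiplying $h$ by a unit, (\ref{ext}) becomes
$$0 \to \OO_B \xrightarrow{\ h\ } \OO_B \to \OO_{W,o} \to 0.$$
A tangent vector $\xi$ to $B$ at $\pi(o)$ maps this sequence to $0 \to \C \xrightarrow{\epsilon} \C[\epsilon] \to \C \to 0$. The map on the left hand terms is $\mathrm{d}h(\xi)$ times evaluation. By naturality of connecting maps, the obstruction map $\delta$ of the deformation $\xi$ satisfies
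$$\big(\langle \delta\gamma_a,\gamma_b \rangle\big)_{a,b}=\mathrm{d}h(\xi)\cdot(\Psi\Phi)(o).$$
As $\pi$ is an immersion at $o$, the tangent space to $W^1_d(Y)$ at $F$ is zero, which means that the Petri map of $F$ is surjective. By Proposition \ref{obstruction} and versality, the left hand side is invertible for some $\xi$. This proves the claim.

It follows that $\cK \simeq \cR^{\oplus d-1} \oplus \ker \Psi$. By Theorem \ref{HRV}(a), any irreducible divisor in the support of $\cK$ is a branch of the Hurwitz divisor. By Theorem \ref{HRV}(b), the summand $\cR^{\oplus d-1}$ accounts for the whole fibre of $\cK$ at a general point of such a branch. So $\ker \Psi$ is supported in codimension at least two.

Let $E^0 \to E^1$ be a map of vector bundles on $B$ computing the cohomology of $\cG$. The boundaries form a subbundle $\bw^d\cV \seq E^0$, and the kernel of $E^0/\bw^d\cV \to E^1$ on each fibre is $K_{d-1,1}$. This map is therefore injective as a map of sheaves, by Theorem \ref{HRV}(a). So its cokernel $R^1\rho_*\cG$ has projective dimension at most one. By the Auslander--Buchsbaum formula, it has no nonzero subsheaf supported in codimension at least two. Hence $\ker \Psi=0$.
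\end{proof}

\subsection{The syzygies of the normalization}
The inclusion $H^0(\omega_C) \seq H^0(\omega_D)$ sends cycles to cycles. The resulting map
$$K_{d-1,1}(C,\omega_C) \to K_{d-1,1}(D,\omega_D)$$
is injective, as observed in \cite{V1}. Indeed, the wedge product sends $\partial\Omega$ to $\pm d\cdot\Omega$, so if $\partial\Omega$ involves only forms on $C$ then so does $\Omega$. We may thus view syzygies of $C$ as linear forms on $\cK \otimes \C(0)$. To locate them we project from the nodes, in the spirit of \cite{A1}.

\begin{prop}\label{vanishing}
Let $\alpha \in \bw^{d-1}H^0(\omega_C) \otimes H^0(\omega_C)$ be a cycle. Let $r$ be a function on $W_i$ vanishing at $F_i$, extended by zero to $W$. Then $\langle \Delta(r\gamma_a)|_D,\alpha \rangle=0$ for all $a$.
\end{prop}
\begin{proof}
Take $T$ and $(R,\fm)$ as in Corollary \ref{facts}(iii). All nodes persist over $T$, so there is a simultaneous normalization $\nu: \mathcal{C} \to \cD_T$. The regular forms on its fibres give a subbundle $\cV' \seq \cV_T$ of corank $n$. Let $M$ and $M' \seq \nu^*M$ be the kernel bundles of $\omega_{\cD_T/T}$ and $\omega_{\mathcal{C}/T}$. The wedge product defines
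$$\mathrm{pr}: \cG_T \simeq \bw^{d-1}M^{\vee} \longrightarrow \nu_*\bw^{d-1}M'^{\vee}.$$
Since $\alpha$ is a section of $\bw^{d-1}M'|_C \otimes \omega_C$, the map $(\,\cdot\,,\alpha): \cG|_D \to \omega_D$ factors through $\mathrm{pr}|_D$. So it suffices to show that $\mathrm{pr}$ kills $\Delta(r\gamma_a)|_T$.

Pull (\ref{ext}) back to the factor $\pi_*\OO_{W_i}$ of $\cR$ and tensor with $\OO_T$. The result is an extension of $R$ by $\OO_T$, since the relevant $\mathrm{Tor}_1$ has finite length and $\OO_T$ is torsion free. The source and target of $\mathrm{pr}$ are flat over $T$, so $\mathrm{pr}$ commutes with the connecting maps of this extension. We are reduced to showing that $\mathrm{pr}(r\gamma_a)=0$ on $\mathcal{C}_R=\mathcal{C} \times_T \mathrm{Spec}\,R$. In other words, we need $r\gamma_a \wedge \beta=0$ for every local section $\beta$ of $\bw^{d-1}M'$.

As $\mathcal{C}_R$ is smooth over the Artin ring $R$, this may be checked near a point other than the $x_j$ and $y_j$. Choose a section $\phi$ of $\cV'$ which, as a form, is nonzero at that point. Then wedging with $\phi$ is injective on $\bw^{2d-2}M$, so it suffices that $r\gamma_a \wedge \beta \wedge \phi=0$. At $F_i$ we have $H=H^0(\omega_C \otimes A_i^{-1})$, so all products $\sigma\tau$ are regular forms on $C$. Over $R$ they therefore lie in $\cV'_R+\fm\cV_R$. Hence $\gamma_a \wedge \beta \wedge \phi$ is a linear combination of wedge products of $2d-1$ elements of $\cV'_R+\fm\cV_R$. In a basis of $\cV_R$ extending one of $\cV'_R$, each such product is a determinant with $n$ rows in $\fm$. Thus
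$$r\gamma_a \wedge \beta \wedge \phi \in \fm^{n+1}\det \cV_R \otimes \omega_{\mathcal{C}_R/R}=0. \qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\fm_i$ be the maximal ideal of $\OO_{W,F_i}$. Since $\Phi$ is surjective, composing with it embeds $K_{d-1,1}(C,\omega_C)$ in the space of linear forms on $\bigoplus_i \OO_{W,F_i}^{\oplus d-1}$. By Proposition \ref{vanishing}, these forms vanish on $\bigoplus_i \fm_i^{\oplus d-1}$, which has codimension $m(d-1)$. So
$$b_{d-1,1}(C,\omega_C) \leq m(d-1).$$
Since $\Psi$ is surjective, so is the map $\cK \otimes \C(0) \to \C^{m(d-1)}$ given by pairing with the scroll syzygies $\gamma_a(F_i)$. Their classes are therefore linearly independent. Each $\gamma_a(F_i)$ is a syzygy of $C$ coming from $X_{A_i}$, so together they form a basis of $K_{d-1,1}(C,\omega_C)$. As $d-1=g-k=\dim K_{g-k,1}(X_{A_i},\OO(1))$, both assertions follow.
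\end{proof}

\begin{remark}\label{rem}
Taking fibres at $0$ in Theorem \ref{structure} gives
$$b_{g-k,1}(D,\omega_D)=(g-k)\cdot \mathrm{length}\,W^1_d(D).$$
The compactified Jacobian of $D$ has embedding dimension $g+2n$ at $F_i$, and $W^1_d(D)$ is cut out in it by $2d=g+n+1$ equations. So $W^1_d(D)$ is nonreduced as soon as $n \geq 2$, and then $b_{g-k,1}(D,\omega_D)>m(g-k)$. The proof in \cite[\S 4.2]{K} passes through the equality $b_{g-k,1}=m(g-k)$ for a semistable model of $D$, which has the same canonical ring. By the formula above, this intermediate equality holds only for $n \leq 1$. The conclusion for $C$ holds for all $n$, since by Proposition \ref{vanishing} the additional syzygies of $D$ do not come from $C$.
\end{remark}

\end{document}
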